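\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Nucleation and Growth in Metastable States of\\
Probabilistic Cellular Automata in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the decay of the metastable phase in the reversible probabilistic
cellular automaton (PCA) of Bigelis, Cirillo, Lebowitz and Speer, in which all
spins are updated at once and each feels itself, its nearest neighbors and a
field $h$. Earlier results concern a two-dimensional torus of fixed size. We
treat the infinite lattice $\Z^d$, for every $d\ge1$ and every $0<h<1$, in the
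limit of zero temperature ($\beta\to\infty$). We prove that the minus phase
survives for a time $\exp[\beta\kappa_d+o(\beta)]$, where
$\kappa_d=(\Gamma_0+\dots+\Gamma_d)/(d+1)$ and $\Gamma_k$ is the explicitly
computed energy barrier of the $k$-dimensional PCA. On a torus of side
$e^{\beta\alpha}$ the exponent is $\max(\kappa_d,\Gamma_d-d\alpha)$. For $d=2$
and small $h$, the logarithm of the lifetime in infinite volume is about one
third of its value on a fixed torus.
\end{abstract}

\section{Introduction}

A system driven through a first order transition can remain for a very long time
in the phase which is no longer stable. How long depends on its size. A small
sample waits for one critical droplet of the stable phase. A large sample is
converted by many droplets, born at different places, so that their speed of
growth matters as much as their rate of creation.

For the Ising model with serial dynamics and vanishing temperature both regimes
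are understood. The fixed torus was treated by Neves and Schonmann \cite{NS} in
two dimensions and by Neves \cite{Ne} in general. The infinite lattice was
treated by Dehghanpour and Schonmann \cite{DS} in two dimensions, and by Cerf
and Manzo \cite{CM} in all dimensions for sufficiently small field.

For parallel dynamics less is known. Bigelis, Cirillo, Lebowitz and Speer
\cite{BCLS} considered a two-dimensional probabilistic cellular automaton (PCA)
and found, by heuristic arguments and simulation, the critical droplet size
$\lfloor2/h\rfloor+1$ and the time scales of growth and shrinkage. Cirillo, Nardi
and Spitoni \cite{CNS} proved that on a fixed torus, for $h$ small and $2/h$ not
an integer, the exit time is $\exp[\beta\Gamma+o(\beta)]$ with an explicit
$\Gamma$, and they identified the critical droplet. Nardi and Spitoni \cite{NSp}
obtained the exponential law and sharp asymptotics of the mean in the same
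regime. The model without self-interaction was studied in \cite{CN,BJN}, and a
survey is given in \cite{CJS}. To our knowledge, all rigorous results on the exit
time of these models keep a two-dimensional volume fixed as $\beta\to\infty$.

In this paper we find the exponential order of the lifetime for the PCA of
\cite{BCLS} in infinite volume, in all intermediate volumes, in every dimension,
and for every $0<h<1$. Even on a fixed torus the result extends \cite{CNS}, since
it covers $d\ge3$ and integer values of $2/h$. The latter include the three
fields simulated in \cite{BCLS}.

We regard the PCA as an Ising model on a doubled graph whose two halves are
updated in turn. This is a known device (see \cite{ADSST}, and \cite{Ci} for
alternate updating). Here the doubled graph is a lattice with two layers, which
allows us to compute the barriers in all dimensions. The theorem of \cite{CM} does
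not apply, since the graph, the dynamics and the range of $h$ are different, but
we owe our general plan to that paper and to \cite{DS,CM2}. In particular we take
from them the use of space--time clusters, of an irrational field combined with
submodularity, and of an induction on the number of plus walls in which slabs are
treated alternately in parallel and in sequence. Three ingredients are different.
Our energy estimates hold for all $h<1$. We control the wandering of subcritical
droplets by Harris' inequality. Finally, we obtain growth from the censoring
inequality of Peres and Winkler.

In Section~\ref{sec:model} we define the model and state the result.
Section~\ref{sec:layer} describes the two-layer model and its energy barriers, and
Section~\ref{sec:box} the evolution in a fixed box. The lower and upper bounds on
the lifetime are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.
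Section~\ref{sec:concl} contains our conclusions.

\section{Description of the Model and Results}\label{sec:model}

Let $\Lambda$ be $\Z^d$ or the $d$-dimensional torus of side $L$, and let
$A_0=\{0,\pm e_1,\dots,\pm e_d\}$. Given $\sigma_{t-1}\in\{-1,1\}^\Lambda$, the
spins at time $t$ are independent, with
\begin{equation}\label{rule}
 \Prob(\sigma_t(x)=\pm1\mid\sigma_{t-1})
 =\frac12\Bigl[1\pm\tanh\beta\Bigl(\sum_{y\in x+A_0}\sigma_{t-1}(y)+h\Bigr)\Bigr].
\end{equation}
We fix $0<h<1$ and start from the all minus configuration
$\sigma_0=-\underline1$. On a torus, $\tau_{+1}$ is the hitting time of
$+\underline1$.

For finite $Y\subset\Z^k$ let $\partial Y$ be the set of nearest neighbor bonds
joining $Y$ to its complement, and put $e_k(Y)=2|\partial Y|-2h|Y|$. A
\emph{quasi-cube} is a box whose sides differ by at most one. For $k\ge1$ let
$M_k$ be the maximum of $e_k$ over the quasi-cubes of $\Z^k$. For $k\ge0$ define
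\begin{equation}\label{gamma}
 G_k=\sum_{j=1}^kM_j,\qquad \Gamma_k=2(1-h)+2G_k,\qquad
 \kappa_k=\frac{\Gamma_0+\dots+\Gamma_k}{k+1}.
\end{equation}
These are continuous functions of $h$.

\begin{theorem}\label{main}
Let $d\ge1$ and $0<h<1$.

\emph{(i)} Let $\Lambda$ be a torus with $L=L(\beta)\to\infty$ and
$\beta^{-1}\log L\to\alpha\in[0,\infty]$, or let $\Lambda=\Z^d$ and
$\alpha=\infty$. Put $\kappa^*=\max(\kappa_d,\Gamma_d-d\alpha)$. Then for
$\kappa>0$ and $t=\lfloor e^{\beta\kappa}\rfloor$,
\[
 \lim_{\beta\to\infty}\Prob(\sigma_t(0)=+1)=
 \begin{cases}0,&\kappa<\kappa^*,\\ 1,&\kappa>\kappa^*.\end{cases}
\]

\emph{(ii)} On a torus of fixed side $L\ge L_0(d,h)$,
$\beta^{-1}\log\tau_{+1}\to\Gamma_d$ in probability.
\end{theorem}

For $d=2$, with $\lambda=\lfloor2/h\rfloor+1$, the maximum defining $M_2$ is
attained by the $\lambda\times(\lambda-1)$ rectangle. Thus $\Gamma_0=2-2h$,
$\Gamma_1=10-6h$, and
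\[
 \Gamma_2=16\lambda-4h\lambda(\lambda-1)+2-6h,\qquad
 \kappa_2=\tfrac13\bigl[16\lambda-4h\lambda(\lambda-1)+14(1-h)\bigr].
\]
The constant $\Gamma_2$ is the barrier found in \cite{CNS}.

The value of $\kappa_2$ has a heuristic explanation in the manner of \cite{DS}.
According to \cite{BCLS}, a double protuberance appears at a given place on the
side of a droplet in a time $e^{\beta\Gamma_1}$, and it lengthens by one site in
a time $e^{\beta\Gamma_0}$. On a very long side many protuberances spread at
once, so the side advances at speed $v=e^{-\beta(\Gamma_0+\Gamma_1)/2}$. The
origin is invaded at the time $T$ for which $T(vT)^2e^{-\beta\Gamma_2}\approx1$,
that is, $T\approx e^{\beta\kappa_2}$. The rest of the paper gives the proof.

Below, $c$ and $C$ denote positive constants independent of $\beta$, and $\beta$
is always large. A quantity is \emph{negligible} if, for every $K$, it is
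eventually less than $e^{-\beta K}$. Distances are measured in the sup norm, and
$B(x,r)$ is the cube of center $x$ and radius $r$.

\section{A Two-Layer Model}\label{sec:layer}

We construct all processes from independent uniform variables $U(x,t)$. We set
$\sigma_t(x)=+1$ if and only if $U(x,t)\le\varphi(n)$, where $n$ is the number of
pluses of $\sigma_{t-1}$ in $x+A_0$ and
$\varphi(n)=[1+e^{-2\beta(2n-2d-1+h)}]^{-1}$. We shall often run the dynamics in a
finite set, the other spins being frozen; they are frozen at $-1$ unless we say
otherwise. The process is increasing in the initial state, in the frozen spins, in
$h$ and in $-U$.

Consider the graph on $\Z^d\times\{0,1\}$ in which $(x,0)$ and $(y,1)$ are
adjacent when $y-x\in A_0$. Place $\sigma_t$ on the layer $t\bmod2$ and
$\sigma_{t-1}$ on the other layer (with $\sigma_{-1}=-\underline1$). Let $X_t$ be
the set of plus vertices which are not frozen. We call such a set a \emph{state},
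and say that $Y\subset\Z^d$ is \emph{full} if the state contains
$Y\times\{0,1\}$. The energy of a state is
\[
 E(A)=2|\partial A|-2h|A|-4\omega(A).
\]
Here $\partial A$ is the set of edges of the doubled graph leaving $A$, and
$\omega(A)$ is the number of these which end at a frozen plus.

By (\ref{rule}), a time step resamples each vertex of one layer from the measure
$e^{-\beta E}$, conditioned on all other vertices. The vertices of a layer are not
adjacent, so we may resample them one at a time, in a fixed order. We call these
operations \emph{updates}. When we say that the process visits a state, we include
the states seen between two updates. Each update preserves $e^{-\beta E}$. Hence,
after any prescribed sequence of updates,
\begin{equation}\label{inv}
 \Prob_A(X=A')\le e^{-\beta[E(A')-E(A)]}.
\end{equation}
The energy is submodular:
\begin{equation}\label{sub}
 E(A\cap A')+E(A\cup A')\le E(A)+E(A').
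\end{equation}
If $h$ is irrational, states of equal energy have equal volume.

The map $(x,i)\mapsto(x,\,i+x_1+\dots+x_d\bmod2)$ turns the doubled graph into two
copies of $\Z^d$ joined site by site. A state thus corresponds to two sets
$Y_0,Y_1\subset\Z^d$, which we call its \emph{sheets}. Without frozen pluses,
\begin{equation}\label{sheets}
 E(A)=e_d(Y_0)+e_d(Y_1)+2|Y_0\triangle Y_1|.
\end{equation}

We now turn to the geometry. For a box $Q\subset\Z^k$ with sides $l_i$ put
$\rho(Q)=|\partial Q|/|Q|=\sum_i2/l_i$. For $k=0$ the lattice is a point, with
$\rho=0$ and $e_0=-2h$. Counting the lattice lines which meet $Y$ gives
\begin{equation}\label{box}
 |\partial Y|\ge\rho(Q)|Y|\qquad\text{for }Y\subset Q.
\end{equation}
Let $Q^1\subset Q^2\subset\cdots$ be the quasi-cubes of $\Z^k$, where $Q^1$ is a
single site and $Q^{i+1}=Q^i\cup F^i$ is obtained by lengthening a shortest side.
The faces $F^i$ are nondecreasing and run through the quasi-cubes of dimension
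$k-1$. We have
\[
 e_k(Q^{i+1})-e_k(Q^i)=e_{k-1}(F^i)=2|F^i|(\rho(F^i)-h).
\]
So $e_k(Q^i)$ is positive and nondecreasing up to the first $i$ with
$\rho(F^i)<h$, and decreasing afterwards. For this $i$ write $Q_k^*=Q^i$ and
$F_k^*=F^i$. Then $M_k=e_k(Q_k^*)$. Put
\[
 m_k=\sum_{j=1}^k|Q_j^*|,\qquad N_k=2m_k+1 .
\]

Let $p_k(n)$ be the minimum of $|\partial Y|$ over $Y\subset\Z^k$ with $|Y|=n$,
let $p_0=0$, and put $f_k(n)=2p_k(n)-2hn$. We use the solution of the edge
isoperimetric problem \cite{BL,AB,Ne}:
\begin{equation}\label{iso}
 p_k(|Q^i|+r)=|\partial Q^i|+p_{k-1}(r)\qquad(0\le r\le|F^i|),
\end{equation}
and the minimum is attained by a subset of $Q^{i+1}$. In particular $p_k$ is
nondecreasing. For $k\ge2$ we may cut a set into parallel slices and place these
far apart in $\Z^{k-1}$. This gives
\begin{equation}\label{slice}
 p_k\ge p_{k-1},\qquad |\partial Q^i|\ge p_{k-1}(|Q^i|)+2|F^i| .
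\end{equation}

\begin{lemma}\label{num}
For $k\ge1$ and $0\le b\le m_k$:

\emph{(a)} $f_k(m_k)=G_k$;

\emph{(b)} $p_k(m_k)-p_k(b)\le2(m_k-b)$;

\emph{(c)} $f_k(b)\ge0$, and $f_k(b)\ge G_{k-1}+4$ if $k\ge2$ and $b\ge m_{k-1}$;

\emph{(d)} $\Gamma_{k-1}\le\kappa_k<\Gamma_k$.
\end{lemma}

\begin{proof}
We use induction on $k$. First, $m_{k-1}<|F_k^*|$. This is clear for $k=1$. For
$k\ge2$ the quasi-cube $F_k^*$ has $e_{k-1}<0$, so it comes after $Q_{k-1}^*$, and
$|F_k^*|\ge|Q_{k-1}^*|+|F_{k-1}^*|>m_{k-1}$. Now (a) follows from (\ref{iso}).

Next, $\rho(Q_k^*)\le2$. For $k=1$, $Q_1^*$ is a single site. For $k\ge2$ we have
$\rho(F_k^*)<1$, so the sides of $F_k^*$ are at least $3$ and the remaining side of
$Q_k^*$ is at least $2$. By (\ref{box}), for $b\le|Q_k^*|$,
\[
 p_k(|Q_k^*|)-p_k(b)\le\rho(Q_k^*)(|Q_k^*|-b)\le2(|Q_k^*|-b).
\]
For $b\ge|Q_k^*|$, (b) follows from (\ref{iso}) and induction. The two cases
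together prove (b).

For (c), write $b=|Q^i|+r\ge1$ with $0\le r<|F^i|$. Then
$f_k(b)=e_k(Q^i)+f_{k-1}(r)$. The last term is nonnegative: by induction if
$Q^i=Q_k^*$, and otherwise by (\ref{box}), because $\rho(F^i)\ge h$. Thus
$f_k(b)\ge e_k(Q^i)>0$. Suppose now that $k\ge2$ and $b\ge m_{k-1}$. Let $Q^j$ be
the largest quasi-cube of volume at most $m_{k-1}$, so that
$e_k(Q^i)\ge e_k(Q^j)$ and $m_{k-1}-|Q^j|\le|F^j|-1$. By (\ref{slice}) and (b),
$|\partial Q^j|\ge p_{k-1}(m_{k-1})+2$. Hence $e_k(Q^j)\ge G_{k-1}+4$.

For (d), put $n_k=\lfloor2(k-1)/h\rfloor$. Slicing $Q_k^*$ parallel to $F_k^*$
gives $M_k\le4|F_k^*|\le4(n_k+1)^{k-1}$. For $k\ge2$ the cube of side $n_k$ gives
$M_k\ge4n_k^{k-1}$. Since $n_k\ge\max(n_{k-1}+1,2k-2)$, we obtain
$M_k\ge2(k-1)M_{k-1}$. Starting from $\Gamma_1\le4M_1$, it follows that
$\Gamma_k\le4M_k$ for all $k\ge1$, and then that
$\Gamma_k=\Gamma_{k-1}+2M_k\ge k\Gamma_{k-1}$. Therefore
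$(k+1)\kappa_k\ge\Gamma_k+\Gamma_{k-1}\ge(k+1)\Gamma_{k-1}$. Finally
$\kappa_k<\Gamma_k$, because $\Gamma_k$ is strictly increasing in $k$.
\end{proof}

\begin{lemma}\label{barrier}
Consider the dynamics in a box. Suppose that in $k$ of the coordinate directions
there are no frozen pluses next to the box, and that in each of the other
directions they occur on at most one side. If $0\le j\le k$ and
$N_j\le|A|\le N_k$, then $E(A)\ge\Gamma_j$.
\end{lemma}

\begin{proof}
If $k=0$, then $A$ is one vertex and $E(A)\ge2(2d+1)-4d-2h=\Gamma_0$. Let $k\ge1$.
Take a line of one sheet, in one of the $d-k$ other directions, which meets $A$.
It contributes at least $4$ to $2|\partial A|$ and at most $4$ to $4\omega(A)$. So
$E(A)$ is at least the sum of the $k$-dimensional energies of the $k$-dimensional
slices of $A$. Place the slices far apart. If the sheets have volumes $a\ge b$,
then (\ref{sheets}) gives
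\[
 E(A)\ge\Phi_k(a,b):=f_k(a)+f_k(b)+2(a-b).
\]
The function $\Phi_k$ is increasing in $a$, since $h<1$, and nondecreasing in $k$.

If $a+b=N_k$, write $b=m_k-i$ and $a=m_k+1+i$. By Lemma~\ref{num}(b),
$p_k(a)+p_k(b)+a-b\ge2p_k(m_k)+1$. Hence $\Phi_k(a,b)\ge\Gamma_k$.

By monotonicity in $k$, it remains to show that $\Phi_k(a,b)\ge\Gamma_{k-1}$ when
$N_{k-1}\le a+b<N_k$. For $k=1$ the possible values are $6-2h$ and $8-4h$, and both
exceed $\Gamma_0$. Let $k\ge2$. If $b>m_{k-1}$, then
$\Phi_k(a,b)\ge2f_k(b)\ge2G_{k-1}+8>\Gamma_{k-1}$ by Lemma~\ref{num}(c). If
$b\le m_{k-1}$, then $\Phi_k(a,b)\ge\Phi_{k-1}(N_{k-1}-b,b)\ge\Gamma_{k-1}$.
\end{proof}

\section{The Time Evolution in a Fixed Box}\label{sec:box}

In this section the box and the frozen spins do not depend on $\beta$, and the
constants $c,C$ may depend on them. A \emph{path} is a sequence of states, each
differing from the previous one in at most one vertex. Its \emph{height} is its
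maximal energy. The first lemma is a form of a standard recurrence estimate.

\begin{lemma}\label{exit}
Let $\cC$ be a set of states and $V\ge0$. Suppose that each $A\in\cC$ is joined to
the complement of $\cC$ by a path of height at most $E(A)+V$. Then for
$\varepsilon>0$ the probability of staying in $\cC$ up to time
$e^{\beta(V+\varepsilon)}$ is negligible.
\end{lemma}

\begin{proof}
Let $\mu=e^{-\beta E}$. The update of a vertex $v$ is an orthogonal projection
$P_v$ in $L^2(\mu)$, and
\[
 \|f-P_vf\|^2\ge\tfrac12\sum\min(\mu(A),\mu(A'))\,(f(A)-f(A'))^2,
\]
where the sum is over the unordered pairs which differ only at $v$. Let $f$ vanish
outside $\cC$. Telescoping along the given paths yields
$\|f\|^2\le Ce^{\beta V}\sum_v\|f-P_vf\|^2$.

Two time steps update every vertex once, say in the order $v_1,\dots,v_n$. Put
$f_0=f$, $f_i=1_{\cC}P_{v_i}f_{i-1}$ and $\eta=\|f\|^2-\|f_n\|^2$. Each of these
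$2n$ orthogonal projections moves its argument by at most $\sqrt\eta$. Hence
$\|f-f_{i-1}\|\le2n\sqrt\eta$ and $\|f-P_{v_i}f\|\le(2n+1)\sqrt\eta$, so that
$\eta\ge ce^{-\beta V}\|f\|^2$. The two-step operator of the process killed outside
$\cC$ is the adjoint of $f\mapsto f_n$, and so has norm at most $1-ce^{-\beta V}$.
The probability of surviving $2j$ steps is then at most
$e^{C\beta}(1-ce^{-\beta V})^j$.
\end{proof}

Call the space--time points $(x,t)$ and $(y,t+1)$ adjacent if $y-x\in A_0$. The
\emph{clusters} of a trajectory in a time interval are the connected components of
the set of plus points in that interval which are not frozen. The \emph{diameter}
of a cluster is that of its spatial projection.

We shall glue clusters as follows. Cut the time interval into windows with common
endpoints. Suppose that the clusters in each window have diameter less than $D$,
and that altogether at most $z\ge1$ sites are plus at the endpoints. A cluster
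which is not confined to one window projects onto a connected set lying within
distance $D$ of these sites. Hence all clusters have diameter less than $z(2D+1)$.

The next lemma says that a droplet of bounded volume cannot travel far. It plays
the role of the main cluster estimate of \cite{CM}.

\begin{lemma}\label{wander}
Let $h$ be irrational, and let $N$ and $K$ be given. There is a $D_0$, independent
of the box and of the frozen spins, with the following property. Start from a state
of volume less than $N$, and kill the process when its volume reaches $N$. For
large $\beta$, the probability that a cluster of diameter at least $D_0$ is formed
before the killing, and by time $e^{\beta K}$, is at most $e^{-\beta K}$.
\end{lemma}

\begin{proof}
The differences of energy between states of volume at most $N$ lie in a finite set
$\cD\ni0$ which depends only on $N$, $d$ and $h$. Let $\delta\in(0,1)$ be smaller
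than the gaps of $\cD$. Choose $0=b_0<b_1<\dots<b_r$ with $b_r\ge K$, with
$b_{i+1}-b_i\le\delta/2$, and with $b_i$ at distance at least $\delta/8$ from $\cD$
for $i\ge1$. Put $t_i=2^{1+\lfloor\beta b_i/\log2\rfloor}$.

\emph{Step 1: one transition.} Fix $i$ and observe the killed process at the
multiples of $t=t_i$. A change of the observed state is \emph{up}, \emph{level} or
\emph{down} according to the change of energy. Killing counts as down. Let $p(A)$
be the probability of a change from $A$. We claim that
\begin{equation}\label{onestep}
 \Prob_A(\text{up})\le Ce^{-\beta\delta},\qquad
 \Prob_A(\text{level})\le Ce^{-\beta\delta/8}\,p(A).
\end{equation}
The first bound follows from (\ref{inv}). For the second, let $\cL$ be the set of
states with energy less than $E(A)$ or volume at least $N$. Let $E(A)+V$ be the
minimal height of a path from $A$ to $\cL$. Then $V\in\cD\cup\{\infty\}$.

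Suppose first that $V>b_i$, so that $V\ge b_i+\delta/8$. Let $\cC$ be the set of
states joined to $A$ by a path of height less than $E(A)+V$. It does not meet $\cL$.
We show that every other state of $\cC$ has higher energy than $A$. Let
$(\gamma_u)$ be such a path, ending at $A'$ with $E(A')=E(A)$. Consider the paths
$\gamma_u\cap A$ and $\gamma_u\cup A$, only one of which moves at each step. Suppose
that one of them enters $\cL$, and take the first to do so. Up to and including that
step the other has energy at least $E(A)$. By (\ref{sub}) the first then has height
less than $E(A)+V$, which is impossible. So neither path enters $\cL$, and
(\ref{sub}) gives $E(A'\cap A)=E(A'\cup A)=E(A)$. The volumes are then equal, and
$A'=A$. It now follows from (\ref{inv}) that
\[
 p(A)\le Cte^{-\beta V}+Ce^{-\beta\delta}\le Ce^{-\beta\delta/8}.
\]
A level change leads to a different state of the same volume. Hence both of the
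events
\[
 \{\text{killed by time }t,\text{ or }X_t\not\subset A\},\qquad
 \{X_t\not\supset A\}
\]
occur, where $X$ is the process without killing. The first event is increasing in
$-U$, the second is decreasing, and each has probability at most $p(A)$. Harris'
inequality \cite{Ha} says that an increasing and a decreasing event of independent
variables are negatively correlated. So $\Prob_A(\text{level})\le p(A)^2$, which
proves (\ref{onestep}) in this case.

Suppose next that $V\le b_i$. It is enough to show that
$\Prob_A(\text{down})\ge1-Ce^{-\beta\delta/2}$. If $i=0$, then $V=0$ and some single
flip lowers the energy of $A$. With probability $1-Ce^{-\beta\delta}$, every update
in the first two steps, up to the killing, chooses the spin of lower energy. Since
every vertex is updated, the change is then down.

If $i\ge1$, then $V\le b_i-\delta/8$. Let $\cC$ now be the set of states joined to
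$A$ by a path of height at most $E(A)+V$ which avoids $\cL$. Every state of $\cC$ has
energy at least $E(A)$, so Lemma~\ref{exit} applies. Up to a negligible probability
the process leaves $\cC$ by time $e^{\beta(V+\delta/16)}\le t$. It leaves either into
$\cL$ or into a state of energy at least $E(A)+V+\delta$. By (\ref{inv}) the second
possibility has probability at most $Ce^{-\beta\delta/2}$. Once in $\cL$, the process
is killed or has energy at most $E(A)-\delta$. By (\ref{inv}) again, it is then alive
at time $t$ with energy at least $E(A)$ only with probability $Ce^{-\beta\delta}$.
This proves (\ref{onestep}).

\emph{Step 2: the number of changes.} Observe the process up to time $t_{i+1}$, that
is, for at most $2e^{\beta\delta/2}$ transitions. Put $J=|\cD|+1$. There cannot be $J$
consecutive changes which are all down. So if there are $2mJ$ changes, then at least
$m$ of the first $2mJ$ are up or at least $m$ are level. By (\ref{onestep}) the first
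event has probability at most $Ce^{-m\beta\delta/2}$. Given that a change occurs, it is
level with probability at most $Ce^{-\beta\delta/8}$, so the second event has
probability at most $Ce^{-m\beta\delta/8}$. Thus for every $K'$ there is a $z$,
independent of the box, such that with probability at least $1-e^{-\beta K'}$ the
observed states together involve at most $z$ sites.

\emph{Step 3: induction on the scale.} We show that for every $i$ and $K'$ the diameters
up to time $t_i$, before the killing, are bounded by a constant independent of the box,
with probability at least $1-e^{-\beta K'}$. For $t_0=2$ they are less than $3N$. To
pass from $t_i$ to $t_{i+1}$, apply the bound with $K'+1$ to each window of length
$t_i$, apply Step 2 with $K'+1$, and glue. The case $i=r$ is the lemma.
\end{proof}

\section{Persistence of the Metastable Phase}\label{sec:lower}

We assume that $h$ is irrational until the last two paragraphs of this section. Take
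$D_0$ from Lemma~\ref{wander} with $N=N_d$ and $K=\Gamma_d$, and put
$D=(dN_d+1)(2D_0+3)$.

To bound the growth of large droplets we replace them by plus walls which are switched
on at prescribed times. A \emph{schedule} $W$ of level $k$ consists of $d-k$ distinct
directions $j$, each with a time $s_j\ge0$ and a finite interval $I_j\subset\Z$ of at
least $2D+2$ points. The other $k$ directions are \emph{free}. Put $s(W)=\max_js_j$,
with $s(W)=0$ if $k=d$, and
\[
 \Pi_t=\{x:\ x_j\in I_j\text{ for all }j\text{ with }s_j<t\}.
\]
For finite $\Delta\subset\Z^d$ define the plus sets $S_t=S_t^{W,\Delta}$ by
$S_0=\emptyset$ and
\[
 x\in S_t\iff x\in\Delta\cap\Pi_t\ \text{ and }\
 U(x,t)\le\varphi\bigl(|(x+A_0)\cap(S_{t-1}\cup\Pi_t^c)|\bigr).
\]
Clusters refer to the set $\{(x,u):x\in S_u\}$, and ``by time $t$'' refers to the
interval $[0,t]$. A connected set \emph{crosses} an interval $I$ in direction $j$ if the
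$j$th coordinates of its points include both ends of $I$. It then crosses every
subinterval $I'$, by a connected subset lying in the slab $\{x_j\in I'\}$.

\begin{lemma}\label{det}
The following hold for all values of the variables $U$.

\emph{(a)} $S^{W,\Delta}$ increases with $\Delta$. A cluster of $S^{W,\Delta}$ by time
$t$ whose projection lies in $\Delta'\subset\Delta$ is contained in $S^{W,\Delta'}$.

\emph{(b)} If $S^{W,\Delta}$ has a cluster of diameter at least $\ell$ by time $t$,
where $\ell$ is a positive integer, then so has $S^{W,\Delta\cap B(y,\ell)}$ for some
$y\in\Delta$.

\emph{(c)} Let $W'$ be obtained from $W$ by adding a direction $j$ with interval $I$ and
time $s'\ge s(W)$, or by replacing $I_j$ by a subinterval $I$, in which case put
$s'=s_j$. Let $\Delta'\subset\Delta$ contain $\Delta\cap\{x_j\in I\}$. If $S^{W,\Delta}$
and $S^{W,\Delta'}$ agree on $\{x_j\in I\}$ at time $s'$, then
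$S_t^{W,\Delta}\cap\{x_j\in I\}\subset S_t^{W',\Delta'}$ for all $t\ge s'$.
\end{lemma}

\begin{proof}
Parts (a) and (c) follow by induction on time. In (a) we use only that a cluster
contains, with each of its points, all adjacent plus points at the preceding time. Part
(b) is the argument of Aizenman and Lebowitz \cite{AL}. Insert the plus points one by
one in chronological order, and stop when a component first has diameter at least
$\ell$. If the last point is at the site $y$, this component lies in $B(y,\ell)$. It has
the property just used for (a), so it is contained in $S^{W,\Delta\cap B(y,\ell)}$.
\end{proof}

The \emph{local process} at $y$ is $S^{W,B(y,D)}$. In the two-layer description, its
step $t$ first deletes the vertices outside $\Pi_t$ and then updates one layer. Put
$k(t)=d-\#\{j:s_j<t\}$, and let $E_t$ be the energy with the walls present in step $t$.
Since $|I_j|\ge2D+2$, Lemma~\ref{barrier} applies to $E_t$ with $k=k(t)$.

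We say that $y$ \emph{fails} in step $t$ if its local process has volume at least
$N_{k(t)}$ at some moment of this step after the deletion, or has a cluster of diameter
at least $D$ by time $t$. Let $\theta_y^W$ be the first such $t$. It depends only on the
variables $U$ in $B(y,D)$. By Lemma~\ref{det},
\begin{equation}\label{small}
 \text{if $\theta_y^W>t$ for all $y\in\Delta$, the clusters of $S^{W,\Delta}$ by time $t$
 have diameter $<D$.}
\end{equation}

\begin{lemma}\label{local}
Let $W$ have level $k$, and let $s=s(W)$, $T\ge1$ and $s+T\le e^{\beta\Gamma_d}$. Then,
with $C$ depending only on $d$ and $h$,
\[
 \Prob(s<\theta_y^W\le s+T)\le CTe^{-\beta\Gamma_k}.
\]
Moreover, for every $t$, the probability that $\theta_y^W>t$ and that the local process is
nonempty at time $t$ is at most $Ce^{-\beta\Gamma_0}$.
\end{lemma}

\begin{proof}
We claim that at any moment of step $t$ after the deletion, the probability of being in
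the state $A$ with no failure in earlier steps is at most $Ce^{-\beta E_t(A)}$. This holds
initially, and updates preserve it. When new walls appear, a state $A\cup A'$ of volume
less than $N_{k(t-1)}$ is replaced by its part $A$ in $\Pi_t$. The edges between $A$ and
$A'$ become edges to the wall, so
\[
 E_{t-1}(A\cup A')\ge E_t(A)+E_{t-1}(A')\ge E_t(A)
\]
by Lemma~\ref{barrier}. Summing over $A'$ multiplies $C$ by a constant, and this happens
at most $d$ times. The claim follows, and with Lemma~\ref{barrier} it gives the last
assertion of the lemma.

If the first failure occurs in $(s,s+T]$ and is due to the volume, there are two
possibilities. Either the process visits a state of volume exactly $N_k$ during these
steps, or at time $s$ its volume lies in $[N_k,N_{k(s)})$. In both cases the energy is at
least $\Gamma_k$ by Lemma~\ref{barrier}, so the probability is at most
$CTe^{-\beta\Gamma_k}$.

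Before a failure due to the volume, the volume is less than $N_d$. Apply
Lemma~\ref{wander} to each of the at most $d+1$ periods in which the walls do not change.
Up to translation only finitely many boxes and walls occur. Except with probability
$(d+1)e^{-\beta\Gamma_d}$, the clusters of each period have diameter less than $D_0$. A
cluster which is not confined to one period lies within distance $D_0+1$ of the at most
$dN_d$ sites which are plus at the times $s_j$. Its diameter is therefore less than $D$.
\end{proof}

We say that $(W,\Delta)$ is \emph{quiet} if $\theta_y^W>s(W)$ for all $y\in\Delta$. The
following proposition is the main step.

\begin{proposition}\label{induct}
Let $0\le k\le d$ and $0<\kappa<\kappa_k$. Choose $a>0$ with $ka+\kappa<\Gamma_k$ and, if
$k\ge1$, with $\kappa-a<\kappa_{k-1}$. Put $T=\lfloor e^{\beta\kappa}\rfloor$ and
$\ell=\lceil e^{\beta a}\rceil$. Given $K$ and $w$, the following hold for large $\beta$,
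uniformly over the schedules $W$ of level $k$ with $s=s(W)\le(d-k)e^{\beta\kappa_d}$ and
all $|I_j|\le w$, and over the sets $\Delta$ with $|\Delta|\le e^{\beta K}$.

$(A_k)$ The probability that $(W,\Delta)$ is quiet and that $S^{W,\Delta}$ has a cluster of
diameter at least $\ell$ by time $s+T$ is at most $e^{-\beta K}$.

$(B_k)$ Let $k<d$. There is a $w_0\ge2D+2$, independent of $w$, such that if $s_j=s$ and
$|I_j|=w_0$, then the probability that $(W,\Delta)$ is quiet and that a cluster of
$S^{W,\Delta}$ crosses $I_j$ in direction $j$ by time $s+T$ is at most $e^{-\beta K}$.
\end{proposition}

Such an $a$ exists because $\kappa<\Gamma_k$ and
$(k+1)\kappa_k=\Gamma_k+k\kappa_{k-1}$. Since $K$ is arbitrary, the probability in $(A_k)$
is negligible.

\begin{proof}
We prove $(A_0)$, then $(A_k)\Rightarrow(B_k)$, then $(B_{k-1})\Rightarrow(A_k)$. All times
which occur are at most $(d+1)e^{\beta\kappa_d}\le e^{\beta\Gamma_d}$, so Lemma~\ref{local}
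applies.

A site can fail for the first time after $s$ only if it is within distance $D$ of
$\Pi_{s+1}$. A cube of radius $\ell$ contains at most $C\ell^k$ such sites. So the expected
number of sites of such a cube with $\theta_y^W\in(s,s+T]$ is at most
\[
 q:=C\ell^kTe^{-\beta\Gamma_k}\le Ce^{-\beta\nu},\qquad \nu=\Gamma_k-\kappa-ka>0 .
\]
If $(W,\Delta)$ is quiet, then the clusters by time $s$ have diameter less than $D$ by
(\ref{small}), and all later plus points lie in $\Pi_{s+1}$. So every cluster extends over
at most $w+2D<\ell$ in each direction which is not free. This proves $(A_0)$.

\emph{Proof that $(A_k)$ implies $(B_k)$.} Fix $n$ with $n\nu>2K+1$, and put $w_0=n(6D+4)$.
Choose $n$ subintervals $I$ of $I_j$, each of $2D+2$ points, at mutual distances greater
than $4D$. Let $W_I$ be $W$ with $I_j$ replaced by $I$. The schedules $W$ and $W_I$ give the
same evolution up to time $s$.

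Suppose that the event in $(B_k)$ occurs. By $(A_k)$, up to a negligible probability, the
crossing cluster has diameter less than $\ell$. It is then contained in $S^{W,\Delta'}$,
where $\Delta'=\Delta\cap B(y,\ell)$ for some $y\in\Delta$. It crosses every $I$, so by
Lemma~\ref{det}(c) each $S^{W_I,\Delta'}$ has a cluster of diameter at least $D$ by time
$s+T$. By (\ref{small}) and quietness, for each $I$ there is an $x\in\Delta'$ with
$\theta_x^{W_I}\in(s,s+T]$. For fixed $y$, each of these $n$ events has probability at most
$q$ and depends only on the variables $U$ within distance $2D$ of the slab $\{x_j\in I\}$.
They are thus independent. Summing over $y$ gives the bound $e^{\beta K}q^n$, which proves
$(B_k)$.

\emph{Proof that $(B_{k-1})$ implies $(A_k)$.} By Lemma~\ref{det}(b) it is enough to show
that the probability is negligible when $\Delta$ lies in a cube of radius $\ell$. Fix $K_1$.
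Choose $\kappa'>0$ with $\kappa-a<\kappa'<\kappa_{k-1}$, and put
$T'=\lfloor e^{\beta\kappa'}\rfloor$. Let $w_0$ be the width given by $(B_{k-1})$ for
$\kappa'$ and for $K_2=K_1+(d+3)a+\kappa+1$.

Fix $n$ with $n\nu>K_1$. Failures of sites at distance greater than $2D$ are independent.
Hence, except with probability $q^n$, the sites of $\Delta$ with $\theta_y^W\in(s,s+T]$ are
covered by fewer than $n$ cubes of radius $2D$. Assume this, and assume that the event in
$(A_k)$ occurs. The large cluster extends over at least $\ell$ in some free direction $j$. So
it crosses an interval $[u,v]$ with $v-u\ge\ell/(2n)$ such that no site of
$\Delta'=\Delta\cap\{u\le x_j\le v\}$ fails by time $s+T$.

Write $S=S^{W,\Delta}$ and $S'=S^{W,\Delta'}\subset S$. For
$1\le i\le r=\lfloor(v-u)/(3w_0)\rfloor$ let
\[
 \Sigma_i=\{x:\ u+iw_0\le x_j\le v-iw_0\},
\]
and let $t_i$ be the first time at which $S$ and $S'$ differ in $\Sigma_i$. These times are
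nondecreasing. By quietness, the clusters of $S$ by time $s$ have diameter less than $D$, so
$t_1>s$ by Lemma~\ref{det}(a). The clusters of $S'$ by time $s+T$ have diameter less than $D$
by (\ref{small}), whereas a cluster of $S$ crosses $\Sigma_r$. So $t_r\le s+T$. Since
$\kappa-a<\kappa'$, there is an $i<r$ with
\[
 t_{i+1}-t_i\le T/(r-1)\le T'-1 .
\]
Put $s'=t_i-1\ge s$.

Every point of $S\setminus S'$ at a site of $\Delta'$ is adjacent to a point of
$S\setminus S'$ at the preceding time. Follow such points backwards, starting in
$\Sigma_{i+1}$ at time $t_{i+1}\le s'+T'$. There are none in $\Sigma_i$ at time $s'$, so the
sequence must leave $\Sigma_i$. Hence, during $(s',s'+T']$, it crosses one of the two slabs
which make up $\Sigma_i\setminus\Sigma_{i+1}$. Write this slab as $\{x_j\in I\}$, with
$|I|=w_0$.

Let $W'$ be the schedule of level $k-1$ obtained by adding to $W$ the direction $j$ with
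interval $I$ and time $s'$. By Lemma~\ref{det}(c), a cluster of $S^{W',\Delta'}$ crosses $I$
by time $s'+T'$. The schedules $W$ and $W'$ agree up to time $s'\le s+T$, so $(W',\Delta')$ is
quiet. Thus the event in $(B_{k-1})$ occurs for one of at most $C\ell^3T$ choices of
$(j,u,v,I,s')$. The total probability is at most
$q^n+C\ell^3Te^{-\beta K_2}\le2e^{-\beta K_1}$. Since $K_1$ is arbitrary, $(A_k)$ follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
Let $0<\kappa<\kappa^*$ and $T=\lfloor e^{\beta\kappa}\rfloor$, and use the schedule with no
walls. We realize a torus by taking $U$ periodic on $\Z^d$. Lemma~\ref{det} and (\ref{small})
remain valid, and the variables in any cube of side at most $L$ are independent. We have
$\sigma_T(0)=+1$ if and only if $0\in S_T^{B(0,T)}$. We show that with probability tending to
one the cluster of $(0,T)$, if there is one, has diameter less than $D$, and that
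$\theta_0>T$. By Lemma~\ref{det}(a) and the last assertion of Lemma~\ref{local}, this gives
$\Prob(\sigma_T(0)=+1)\to0$.

If $\kappa<\Gamma_d-d\alpha$, the probability that some site of the torus fails by time $T$ is
at most $CL^dTe^{-\beta\Gamma_d}\to0$, and we conclude by (\ref{small}).

Otherwise $\Gamma_d-d\alpha\le\kappa<\kappa_d$. Take $a$ and $\ell$ as in
Proposition~\ref{induct} with $k=d$. Then $a<\alpha$, so cubes of radius $\ell$ fit in
$\Lambda$. By Lemma~\ref{det}(b) and $(A_d)$, all clusters by time $T$ have diameter less than
$\ell$, up to a negligible probability. The cluster of $(0,T)$ is then contained in
$S^{B(0,\ell)}$. The probability that a site of $B(0,\ell)$ fails by time $T$ is at most
$C\ell^dTe^{-\beta\Gamma_d}\to0$, and we conclude again by (\ref{small}).

If $h$ is rational, choose by continuity an irrational $h'\in(h,1)$ for which
$\kappa<\kappa^*$ still holds. The process is increasing in the field, so the lower bound in
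(i) holds for $h$ as well.

For (ii), let $h$ be arbitrary and $L>N_d$. Before $\tau_{+1}$ the process visits a state of
volume $N_d$. Such a state misses a hyperplane in each direction, so it lifts to $\Z^d$ and
has energy at least $\Gamma_d$ by Lemma~\ref{barrier}. By (\ref{inv}),
$\Prob(\tau_{+1}\le T)\le CTe^{-\beta\Gamma_d}$.
\end{proof}

\section{Growth of the Stable Phase}\label{sec:upper}

In this section $h\in(0,1)$ is arbitrary. We use the \emph{censoring inequality}
(\cite{PW}, Theorem~1.1 and the remark after it, with the order reversed). Consider a
ferromagnetic Ising measure $\pi$ on a finite graph, and an initial law whose density with
respect to $\pi$ is nonincreasing. If some updates are omitted from a prescribed sequence of
single-vertex heat bath updates, the final law becomes stochastically smaller.

We also use the following consequence of (\ref{rule}). Let $F$ be a $k$-dimensional box in a
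lattice of higher dimension. Suppose that in each normal direction every site of $F$ has one
frozen plus and one frozen minus neighbor, and that the other spins next to $F$ are frozen at
$-1$. The normal contributions to the field cancel, so $F$ evolves as the $k$-dimensional PCA.

\begin{lemma}\label{fill}
Let $Q\subset\Z^k$ be a fixed quasi-cube and let $\varepsilon>0$. For the $k$-dimensional PCA
in $Q$, from any initial state, the probability that $Q$ is full at time $t$ is at least

\emph{(a)} $ce^{-2\beta M_k}$, if $k\ge1$ and $t\ge e^{\beta(\Gamma_{k-1}+\varepsilon)}$;

\emph{(b)} $c\min(1,e^{-2\beta e_k(Q)})$, if $k\ge0$ and
$t\ge e^{\beta(\Gamma_k+\varepsilon)}$.
\end{lemma}

\begin{proof}
For $k=0$, two steps make $Q$ full with probability at least $ce^{-\beta\Gamma_0}$, from any
state. For $k\ge1$, (a) gives the probability $ce^{-\beta(\Gamma_k-\Gamma_{k-1})}$ in a time of
order $e^{\beta(\Gamma_{k-1}+\varepsilon/2)}$, from any state. In either case Doeblin's argument
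shows that for $t\ge e^{\beta(\Gamma_k+\varepsilon)}$ the law is at negligible distance from the
Gibbs measure. By (\ref{sheets}) and (\ref{box}), every state has energy at least
$\min(0,2e_k(Q))$, while the full state has energy $2e_k(Q)$. This proves (b) for $k=0$, and
shows that (a) implies (b) for $k\ge1$.

We now deduce (a) from (b) in dimension $k-1$. By monotonicity we may start from the empty state,
and so we may censor. Write $Q=Q^1\cup F^1\cup\dots\cup F^n$. For two steps update only $Q^1$; it
becomes full with probability at least $ce^{-2\beta e_k(Q^1)}$. Then update only $F^1$, then only
$F^2$, and so on, each for $\lceil e^{\beta(\Gamma_{k-1}+\varepsilon/2)}\rceil$ steps, and omit all
later updates. If $Q^i$ is full, then $F^i$ evolves as the $(k-1)$-dimensional PCA. So $Q$ ends
full with probability at least
\[
 c\exp\Bigl[-2\beta\Bigl(e_k(Q^1)+\sum_{i\le n}\max(0,e_{k-1}(F^i))\Bigr)\Bigr]
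 \ge ce^{-2\beta M_k}.\qedhere
\]
\end{proof}

A large droplet always contains some minus spins, so we describe it by overlapping cubes. Fix an
even integer $l\ge4d/h$ with $hl/2>\Gamma_d+2+d(\kappa_d-\kappa_{d-1})$, and put
$R_x=x+\{0,\dots,l-1\}^d$. Let $\Delta\ni0$ be a cube of side
\[
 n_\Delta=\min\bigl(L-l-2,\ \lceil e^{\beta(\kappa_d-\kappa_{d-1})}\rceil\bigr),
\]
with $L=\infty$ for $\Z^d$. By monotonicity it is enough to study the process $X$ in
$\bigcup_{x\in\Delta}R_x$. Call $x\in\Delta$ \emph{occupied} at time $t$ if $R_x$ has been full in
$X$ at some time up to $t$. Call it \emph{$k$-supported} if it has occupied nearest neighbors in
$d-k$ distinct coordinate directions.

Let $\xi^x$ be the process in $R_x$ which starts full at time $0$. From the time when $x$ is
occupied, $X_t\supset\xi_t^x$. By (\ref{sheets}), (\ref{box}) and $l\ge4d/h$, a state of $R_x$ with
$m$ \emph{holes} (minus vertices) has energy at least $hm$ above the full state. Hence, by
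(\ref{inv}),
\begin{equation}\label{full}
 \Prob(\xi_t^x\text{ is not full})\le Ce^{-\beta h}\qquad\text{for every }t,
\end{equation}
and the same bound holds for the Gibbs measure in $R_x$. Say that $\xi^x$ is \emph{spoiled} once it
has had $l/2$ holes. By (\ref{inv}) and the choice of $l$, with probability tending to one no
$\xi^x$, $x\in\Delta$, is spoiled by time $T_{\max}=e^{\beta(\Gamma_d+1)}$.

\begin{lemma}\label{trial}
Put $\Gamma_{-1}=\Gamma_0$, let $\varepsilon>0$, and let
$u=\lceil e^{\beta(\Gamma_{k-1}+\varepsilon)}\rceil$. Suppose that at time $s$ the site $x$ is
$k$-supported and no $\xi^y$ is spoiled. Given the past, there is an event of probability at least
$ce^{-\beta(\Gamma_k-\Gamma_{k-1})}$, determined by the variables $U$ in
$(x+[-1,l]^d)\times(s,s+2u]$, on which by time $s+2u$ either $x$ is occupied or some $\xi^y$ is
spoiled.
\end{lemma}

\begin{proof}
We first show that a state of a cube $R_y$ with fewer than $l/2$ holes can be filled along a path
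which raises the energy by at most $\Gamma_0$. Take a nearest neighbor component of the set of sites
carrying a hole. It misses one of each pair of opposite faces of $R_y$, and by symmetry we may assume
that it misses the upper faces. If $z$ is its lexicographically largest site, then all the sites
$z+e_j$ lie in $R_y$ and are full. If $z$ carries two holes, filling the first raises the energy by at
most $2(1-h)$. Filling the last hole at $z$ lowers it by at least $2(1+h)$. The energy has thus
decreased, and we repeat.

By Lemma~\ref{exit}, within $u$ steps each $\xi^y$ becomes full or spoiled, up to a negligible
probability. Once full, it is also full at time $s+u$ with probability $1-Ce^{-\beta h}$, by
(\ref{inv}). Let $O$ be the union of the cubes $R_y$ of the $d-k$ supporting neighbors $y$. With
probability at least $1/2$, at time $s+u$ either one of these $\xi^y$ is spoiled or all are full. In
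the second case $O$ is full in $X$.

The set $F=R_x\setminus O$ is a $k$-dimensional face of $R_x$. Consider the process in $O\cup R_x$,
started at time $s+u$ with $O$ full and $F$ empty. It dominates the process started from the Gibbs
measure of $O\cup R_x$ conditioned on $F$ being empty. This law has a nonincreasing density, so we may
censor all updates in $O$. Its restriction to each cube $R_y$ dominates the Gibbs measure of that cube,
so $O$ is full with probability at least $1/2$. On that event $F$ evolves as the $k$-dimensional PCA. We
now apply Lemma~\ref{fill}(a) if $k\ge1$, and Lemma~\ref{fill}(b) if $k=0$. Thus $R_x$ is full at time
$s+2u$ with probability at least $ce^{-\beta(\Gamma_k-\Gamma_{k-1})}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
Fix a small $\varepsilon>0$ and put
\[
 T_k(n)=e^{2\beta\varepsilon}\max\bigl(e^{\beta\Gamma_{k-1}},\,n^{-k}e^{\beta\Gamma_k}\bigr).
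\]
Consider a $k$-dimensional cube of side $n$ in $\Delta$, all of whose sites are $k$-supported at time
$s$. It contains at least $cn^k$ sites at mutual distances greater than $l+1$, and for these the events
of Lemma~\ref{trial} are conditionally independent. Repeat the trials in consecutive periods of length
$2u$. The probability that by time $s+T_k(n)$ no site of the cube is occupied and no $\xi^y$ is spoiled
is at most $\exp(-ce^{\beta\varepsilon})$. There are at most $e^{C\beta}$ choices of the cube and of
$s\le T_{\max}$. So, with probability tending to one, every such cube acquires an occupied site within
the time $T_k(n)$, as long as $s+T_k(n)\le T_{\max}$. We work on this event. For small $\varepsilon$ all
times used below are less than $T_{\max}$.

The rest is the deterministic growth argument of \cite{CM2}. We claim that a $k$-dimensional box in
$\Delta$ with all sides at least $n$, whose sites have occupied neighbors in all $d-k$ normal directions,
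becomes entirely occupied within the time
\begin{equation}\label{filltime}
 e^{(k+2)\beta\varepsilon}\max\bigl(e^{\beta\kappa_k},\,n^{-k}e^{\beta\Gamma_k}\bigr).
\end{equation}
For $k=0$ this time is $T_0$. For $k\ge1$, cover the box by cubes contained in it, of side
$n'=\min(n,\lceil e^{\beta(\kappa_k-\kappa_{k-1})}\rceil)$. Each acquires an occupied site within the time
$T_k(n')$. Since $\Gamma_{k-1}\le\kappa_k$ by Lemma~\ref{num}(d), and
$\Gamma_k-k(\kappa_k-\kappa_{k-1})=\kappa_k$, this is at most $e^{-k\beta\varepsilon}$ times
(\ref{filltime}).

Starting from that site, fill the cube by adding faces, through a sequence of quasi-cubes. Passing from
side $i$ to side $i+1$ takes $k$ faces, each with all sides at least $i$. The claim in dimension $k-1$
applies to each face. So the cube is filled in a further time at most
\[
 k\,e^{(k+1)\beta\varepsilon}\sum_{1\le i<n'}
 \bigl(e^{\beta\kappa_{k-1}}+i^{-(k-1)}e^{\beta\Gamma_{k-1}}\bigr)
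 \le C\beta\,e^{(k+1)\beta\varepsilon}e^{\beta\kappa_k}.
\]
Here we used $\Gamma_0=\kappa_0$ when $k=1$, and $\Gamma_{k-1}\le\kappa_k$ when $k\ge2$. This proves the
claim.

Apply the claim to $\Delta$, with $k=d$ and $n=n_\Delta$. The origin is occupied by time
$e^{\beta[\kappa^*+(d+3)\varepsilon]}$. If $\kappa>\kappa^*$ and $\varepsilon$ is small, this is earlier than
$t=\lfloor e^{\beta\kappa}\rfloor$. Then $X_t\supset\xi_t^0$, and (\ref{full}) gives
$\Prob(\sigma_t(0)=+1)\to1$. This completes the proof of (i).

The same argument applies to a fixed $L\ge l+3$, with $\kappa^*=\Gamma_d$. By translation invariance and a
sum over the finitely many sites, $\Prob(\sigma_t=+\underline1)\to1$ for $\kappa>\Gamma_d$. This completes
the proof of (ii).
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the exponential order of the lifetime of the metastable phase for the PCA (\ref{rule}),
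from fixed volume to infinite volume. The single droplet estimate $L^{-d}e^{\beta\Gamma_d}$ is correct on
this scale up to $L\approx e^{\beta(\kappa_d-\kappa_{d-1})}$. Beyond that size the exponent no longer depends
on $L$, and it involves the barriers of all lower dimensions. For $d=2$ and $h\to0$ it is asymptotic to
$16/(3h)$, against $16/h$ on a fixed torus.

The result gives an exact comparison with the serial Ising model, a variant of the question which closes
\cite{BCLS}. For the Hamiltonian $-\sum\sigma(x)\sigma(y)-h\sum\sigma(x)$ with Metropolis dynamics and small
$h$, the barrier in dimension $k$ is $G_k$ \cite{Ne}, and the exponent in infinite volume is
$\kappa_d^{\rm Ising}=(G_1+\dots+G_d)/(d+1)$ \cite{CM}. By (\ref{gamma}),
\[
 \kappa_d=2\kappa_d^{\rm Ising}+2(1-h).
\]
The factor two reflects the two layers. The last term is the cost of changing a spin against its own
previous value.

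Our estimates are on the logarithmic scale only. They give neither the prefactor of the lifetime in infinite
volume nor a classification of the critical droplets for $d\ge3$. The regime of fixed temperature and
vanishing field, solved for the serial Ising model in two dimensions in \cite{SS}, is not treated here.

\end{document}
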